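\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,url}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vmin}{v_{\min}}
\newcommand{\vmax}{v_{\max}}
\newcommand{\PP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{hypothesis}{Hypothesis}
\newenvironment{Proof}{\par\noindent{\it Proof.}~}{\hfill$\square$\par\medskip}

\title{Exact compensation of input-dependent transport delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a nonlinear plant whose input travels through a pipe at a speed set by the input being injected. For such hydraulic delays the prediction horizon depends on future inputs, and exact compensation was known only for systems with a special structure. We prove that it is possible for every forward complete plant with a locally Lipschitz stabilizer, from every initial state, if the speed is bounded away from zero. The exact predictors are the fixed points of a map of $\R^n$. They give a globally stabilizing sampled policy and, near the origin, a static Lipschitz feedback. We also construct a policy that is continuous in the measurements and stabilizes globally through any number of coupled pipes. Finally, we show that for every nonconstant speed some scalar linear plant has no continuous exact predictor, and that the lower bound on the speed cannot be dropped.
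\end{abstract}

\section{Introduction}\label{sec:intro}
This paper deals with plants whose input is carried by a fluid, when the input also determines the flow rate. The basic model is
\begin{equation}\label{eq:hydraulic}
\dot X(t)=f\big(X(t),U(\tau(t))\big),\qquad \int_{\tau(t)}^t v(U(s))\,ds=L,
\end{equation}
and the delay $t-\tau(t)$ is called hydraulic. Such delays appear in mixing processes, engines and microfluidic devices, see \cite{BBP24,BCP14,CP21}. Control through the delay is among the open problems discussed in Richard's survey \cite{R03}.

The standard tool for input delays is predictor feedback: a delay-free stabilizer $\kappa$ is applied to the state that the plant will have when the input arrives. For constant delays it goes back to \cite{A82,MO79} in the linear case, and Krstic \cite{K10} proved global stability for forward complete nonlinear plants. The method was extended to speeds depending on the plant state \cite{DBOK17}, on its history \cite{LSD26} or on the value at the outlet \cite{DBK17}, and locally to quasilinear transport \cite{BK18}. In all these cases the arrival time of an input is determined when the input is applied. In \eqref{eq:hydraulic} it depends on the inputs that will follow, so the predictor appears to be noncausal.

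For this reason, the stability results for \eqref{eq:hydraulic} use approximate predictors. Bresch-Pietri, Chauvin and Petit \cite{BCP14} obtain a local result for linear plants, under a condition linking the gain to the size of the initial data. Falcon and Bresch-Pietri \cite{FB} obtain local exponential stability for linear plants by predicting over the equilibrium delay. The closest work is that of Bekiaris-Liberis, Bresch-Pietri and Petit \cite{BBP24}. They achieve exact compensation for a microfluidic model, in which the input also acts without delay, and for a class of systems sharing its structure. To our knowledge, it was not known whether \eqref{eq:hydraulic} can be exactly compensated in general, even for linear plants, or whether it can always be globally stabilized.

We answer both questions, and we allow the speed to depend on the plant state as well. The main observation is that the pipe is causal when time is reversed: the future outlet signal determines the present input. Along the delay-free closed loop this leads to an advanced differential equation, which has exactly one solution through each point of $\R^n$. The future inputs are thus parametrized by the predicted state, and the predictor solves a fixed point equation in $\R^n$ involving only present data. This equation always has a solution (Theorem \ref{thm:exact}). We then define three policies.
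\begin{itemize}
\item Predictor policy. It solves the fixed point equation at arbitrary sampling times. It is globally stabilizing, with no restriction on the gain or on the delay (Theorem \ref{thm:sampled}).
\item Static policy. Near the origin the fixed point is unique and Lipschitz, and gives a continuous-time feedback with exact compensation (Theorem \ref{thm:static}).
\item Intermittent policy. It makes the pipes deliver the delay-free feedback with pauses of fixed length. It uses only samples of $X$, depends continuously on them, and is globally stabilizing for any number of coupled pipes (Theorem \ref{thm:inter}).
\end{itemize}
Two scalar test cases mark the limits of these results. For every nonconstant speed $v(U)$ there is a linear plant for which exact compensation cannot depend continuously on the initial state (Theorem \ref{thm:nocont}). Continuity is recovered if compensation is allowed to start after twice the maximal delay (Proposition \ref{prop:late}). If the speed has no positive lower bound, exact compensation may be impossible (Proposition \ref{prop:slow}).

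Section \ref{sec:model} introduces the model and solves it backward in time. The policies are built and analyzed in section \ref{sec:policies}, and the test cases are treated in section \ref{sec:tests}. Section \ref{sec:conclusions} lists what remains open, and the Appendix contains two technical lemmas.

\section{Mathematical model}\label{sec:model}
We first describe the plant and the pipes. Then we state the control problems and prove the two inversion results on which the policies are based.

\subsection{Transport modeling}
The plant has state $X\in\R^n$ and is fed by $N$ pipes. Pipe $i$ has length $L_i$ and content $u_i(t,x)\in\R^{m_i}$. With input $U=(U_1,\dots,U_N)\in\R^m$ and outlet signal $w=(w_1,\dots,w_N)$, the system is
\begin{equation}\label{eq:system}
\left\{\begin{array}{ll}
\dot X=f(X,w(t)), & w_i(t)=u_i(t,L_i),\\
\partial_t u_i+v_i(X(t),U(t))\,\partial_x u_i=0, & x\in[0,L_i],\\
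u_i(t,0)=U_i(t). &
\end{array}\right.
\end{equation}
We set $|U|=\max_i|U_i|$. The state is $S=(X,u)$, with norm $\|S\|=|X|+\|u\|_\infty$. The pipes are called \emph{empty} if $u=0$. Inputs and initial contents are bounded and piecewise Lipschitz, with finitely many pieces on bounded intervals. Functions equal almost everywhere are identified.

\begin{hypothesis}\label{hyp:plant}
The maps $f$ and $v_i$ are locally Lipschitz, $f(0,0)=0$ and $v_i\geq\vmin>0$. The plant is forward complete: for locally bounded measurable $w$, the solutions of $\dot X=f(X,w)$ exist for all $t\geq0$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:kappa}
There is a locally Lipschitz map $\kappa=(\kappa_1,\dots,\kappa_N)$, with $\kappa(0)=0$, such that the origin is globally asymptotically stable for the vector field $F(X)=f(X,\kappa(X))$.
\end{hypothesis}

Both hypotheses are assumed from now on, except in Test II. We denote by $\Phi_t$ the flow of $F$, and by $D=\max_iL_i/\vmin$ the upper bound on the delays.

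We use two standard facts, see \cite{LSW96}. First, for a forward complete system, the set reached in bounded time from a bounded set with uniformly bounded inputs is bounded. Second, $F$ admits a $\mathcal{KL}$ estimate and a smooth Lyapunov function $V$, which is positive definite, radially unbounded and satisfies $\nabla V\cdot F<0$ outside the origin. Together with Gronwall's lemma near the origin, these facts give $\alpha,\gamma\in\mathcal K_\infty$ and $\beta\in\mathcal{KL}$ such that
\begin{gather}
|X(t)|\leq\alpha\big(|X(0)|+\|w\|_{L^\infty(0,t)}\big)\quad\text{for }0\leq t\leq D,\label{eq:alpha}\\
|\Phi_ty|\leq\beta(|y|,t),\qquad |\kappa(y)|\leq\gamma(|y|).\label{eq:beta}
\end{gather}
Necessarily $\alpha(r)\geq r$ and $\beta(r,0)\geq r$.

Solutions of \eqref{eq:system} are defined by characteristics. Let
$$z_i(t)=\int_0^tv_i(X(s),U(s))\,ds$$
be the volume injected in pipe $i$. Define $q_i$ by $q_i(-x)=u_i(0,x)$ for $x\in[0,L_i]$ and $q_i(z_i(t))=U_i(t)$ for $t>0$. Then
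\begin{equation}\label{eq:char}
u_i(t,x)=q_i(z_i(t)-x),\qquad w_i(t)=q_i(z_i(t)-L_i).
\end{equation}
The input first reaches the plant at the time $t_i^*\leq D$ given by $z_i(t_i^*)=L_i$. Afterwards $w_i(t)=U_i(\tau_i(t))$, where the entering time $\tau_i(t)$ solves $z_i(t)-z_i(\tau_i(t))=L_i$. This is the description of a transport link by its entering time, as in \cite[section 2.1]{DPR17}. The use of the volume as independent variable is also classical, see \cite{PCR98,S93}.

\begin{proposition}\label{prop:wp}
For every initial state and every input, \eqref{eq:system} has a unique solution, defined for all $t\geq0$.
\end{proposition}
\begin{Proof}
Suppose that the solution is known up to time $t_1$. As long as $z_i(t)<z_i(t_1)+L_i$ for all $i$, the signal $w$ in \eqref{eq:char} involves only known values of $q$. Hence $(X,z)$ solves an ordinary differential equation covered by Lemma \ref{lem:ode} of the Appendix. Since $w$ is bounded by the data, $X$ and the speeds are bounded on bounded time intervals. On such intervals the steps have length bounded from below and each $z_i$ is bi-Lipschitz, so $q_i$ remains piecewise Lipschitz.
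\end{Proof}

When $N=1$ we drop the index, and set $h=1/v$ and $\xi(z(t))=X(t)$. Then
\begin{equation}\label{eq:volume}
\xi'(z)=h\big(\xi(z),q(z)\big)\,f\big(\xi(z),q(z-L)\big),\qquad t'(z)=h\big(\xi(z),q(z)\big).
\end{equation}
Conversely, an initial state and a bounded, piecewise Lipschitz $q$ on $[0,\infty)$ determine through \eqref{eq:volume} a solution with $U(t)=q(z(t))$. Indeed $t(z)\leq z/\vmin$, so forward completeness excludes blow-up at finite $z$. Moreover $t(z)\to\infty$, because the speed is bounded on bounded time intervals.

\subsection{Control problems}
\begin{definition}
A solution is \textbf{compensated} if $w_i(t)=\kappa_i(X(t))$ for every $i$ and almost every $t\geq t_i^*$.
\end{definition}
The plant then follows the delay-free closed loop as soon as the inputs have reached it. For $N=1$ this is the predictor identity $U(t)=\kappa\big(X(\tau^{-1}(t))\big)$.

\begin{problem}\label{pb:exact}
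Decide whether a compensated solution starts from every state, and compute its input from present data.
\end{problem}

\begin{problem}\label{pb:stab}
Find a causal policy that is \textbf{globally stabilizing}. This means that its solutions exist for all $t\geq0$ and have the following properties:
\begin{itemize}
\item[(a)] $\sup_t\|S(t)\|$ is bounded on bounded sets of initial states, and tends to zero with $\|S(0)\|$;
\item[(b)] $\|S(t)\|\to0$ as $t\to\infty$, uniformly on bounded sets of initial states.
\end{itemize}
\end{problem}

\begin{remark}
All inputs constructed below take their values in $\kappa_i(\R^n)$, so the lower bound on the speeds is needed only for such inputs. This covers the case in which the input is the flow rate itself and $\kappa$ is saturated between positive flow rates.
\end{remark}

\subsection{Solving the pipes backward in time}
The first result shows that, after a pause of length $D$, the pipes can deliver any signal. It is in the spirit of the motion planning of Petit, Creff and Rouchon \cite{PCR98} for mixing processes.

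\begin{proposition}\label{prop:inv}
Let $T\geq D$ and $X_0\in\R^n$. Let $\omega:[0,T]\to\R^m$ and a pipe content $\psi$ be piecewise Lipschitz, with $\omega=0$ on $[0,D]$. Then exactly one input on $[0,T]$ is such that the solution starting from $(X_0,0)$ satisfies $w=\omega$ and $u(T)=\psi$. It obeys $\|U\|_\infty\leq\max\{\|\omega\|_\infty,\|\psi\|_\infty\}$. On uniformly bounded data, the map $(X_0,\omega,\psi)\mapsto U$ is continuous from $\R^n\times L^1\times L^1$ to $L^1$.
\end{proposition}
\begin{Proof}
The trajectory $X$ is determined by $X_0$ and $\omega$. Translate each $z_i$ and $q_i$ so that $z_i(T)=0$. The requirements become
\begin{gather}
q_i(-x)=\psi_i(x)\ \text{ on }[0,L_i],\qquad q_i(z_i(t)-L_i)=\omega_i(t)\ \text{ on }[0,T],\label{eq:back1}\\
\dot z_i=v_i\big(X(t),q_1(z_1),\dots,q_N(z_N)\big),\qquad z_i(T)=0.\label{eq:back2}
\end{gather}
By \eqref{eq:back1}, $q_i$ only takes values of $\omega_i$ and $\psi_i$. Hence the speeds are bounded by a constant $\vmax$.

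If $z$ is known on $[t_1,T]$, then \eqref{eq:back1} gives $q_i$ on $[z_i(t_1)-L_i,0]$, and this function is piecewise Lipschitz. By Lemma \ref{lem:ode}, equation \eqref{eq:back2} determines $z$ on a further interval of length $\min_iL_i/\vmax$ before $t_1$. Starting from $t_1=T$, finitely many steps give a unique solution on $[0,T]$. We set $U_i=q_i\circ z_i$.

It remains to check that the pipes are initially empty. Since $z_i(D)-z_i(0)\geq L_i$, for each $x\in[0,L_i]$ there is $t\in[0,D]$ with $z_i(0)-x=z_i(t)-L_i$. Thus $u_i(0,x)=\omega_i(t)=0$.

Now take a convergent, uniformly bounded sequence of data, indexed by $j$. By Gronwall's lemma, $X^j\to X$ uniformly. The $z_i^j$ have slopes in a fixed interval $[\vmin,\vmax]$, so any subsequence has a further subsequence converging uniformly to some $z_i$. Define $q_i$ from this limit by \eqref{eq:back1}. Extend the functions $z_i^j,z_i$ with slope $\vmin$, and all other functions by zero. Lemma \ref{lem:comp} gives first $q_i^j\to q_i$ and then $q_i^j\circ z_i^j\to q_i\circ z_i$ in $L^1$. Therefore the integrated form of \eqref{eq:back2} passes to the limit, and uniqueness gives the convergence of the whole sequence.
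\end{Proof}

We now take $N=1$ and set $H(a,b)=h(a,\kappa(b))$. By \eqref{eq:char}, a solution is compensated if and only if $q(z)=\kappa(\xi(z+L))$ for almost every $z\geq0$. In that case \eqref{eq:volume} shows that $Y(z)=\xi(z+L)$ solves the advanced equation
\begin{equation}\label{eq:adv}
Y'(z)=H\big(Y(z),Y(z+L)\big)\,F(Y(z)),\qquad z\geq0.
\end{equation}
Its solutions turn out to be parametrized by a single value. The weighted estimates in the proof are those of Ryabov's theory of small delays, see \cite{D68}. Here the smallness comes from the decay of $F$ along trajectories.

\begin{proposition}\label{prop:adv}
For every $y\in\R^n$, equation \eqref{eq:adv} has a unique solution $Y(\cdot\,;y)\in C^1([0,\infty))$ with $Y(0;y)=y$. It has the form $Y(z;y)=\Phi_{\theta(z)}y$, with $\theta$ increasing to infinity. It depends continuously on $y$, uniformly for bounded $z$. Moreover, there are $\rho,C>0$ such that
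\begin{equation}\label{eq:Ylip}
|Y(z;y)-Y(z;\tilde y)|\leq C|y-\tilde y|\qquad\text{for }|y|,|\tilde y|\leq\rho,\ z\in[0,L].
\end{equation}
\end{proposition}
\begin{Proof}
If $Y$ is a solution, then $Y(z)=\Phi_{\theta(z)}y$ with $\theta(z)=\int_0^zH(Y(s),Y(s+L))\,ds$. Hence the problem is equivalent to
\begin{equation}\label{eq:theta}
\theta'(z)=g\big(\theta(z),\theta(z+L)\big),\qquad\theta(0)=0,
\end{equation}
where $g(\sigma_1,\sigma_2)=H(\Phi_{\sigma_1}y,\Phi_{\sigma_2}y)$. By \eqref{eq:beta}, $g$ is Lipschitz on $[0,\infty)^2$. Its values lie in an interval $[c_1,c_2]\subset(0,\infty)$, which can be chosen uniformly for bounded $y$.

\textbf{Existence.} The functions with $\theta(0)=0$ and slopes in $[c_1,c_2]$ form a convex set, compact for locally uniform convergence. The map $\theta\mapsto\int_0^{\,\cdot}g(\theta(s),\theta(s+L))\,ds$ sends it continuously into itself. The Schauder--Tychonoff theorem gives a solution.

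\textbf{Uniqueness.} Since $F(\Phi_\sigma y)\to0$ as $\sigma\to\infty$, there is $A>0$ such that, on $[A,\infty)^2$, the function $g$ has Lipschitz constant at most $1/(4L)$ in each variable. Let $\theta_1,\theta_2$ be two solutions, and define $\zeta_i$ by $\theta_i(\zeta_i)=A$. Set
$$\delta(z)=\theta_1(\zeta_1+z)-\theta_2(\zeta_2+z),\qquad\nu=\sup_{z\geq0}e^{-z/L}|\delta(z)|.$$
Then $\delta(0)=0$, and $\nu$ is finite because the slopes are bounded. For $z\geq0$,
$$|\delta'(z)|\leq\frac{|\delta(z)|+|\delta(z+L)|}{4L}\leq\frac{1+e}{4L}\,\nu\,e^{z/L}.$$
Integrating gives $\nu\leq\frac{1+e}{4}\nu$, so $\nu=0$. On $[-L,0]$, then on $[-2L,-L]$, and so on, the two translated functions solve the same Lipschitz ordinary differential equation, because the advanced term is already known. They therefore agree down to $z=-\min\{\zeta_1,\zeta_2\}$, where one of them vanishes. Each $\theta_i$ vanishes only at $0$, so $\zeta_1=\zeta_2$ and $\theta_1=\theta_2$.

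\textbf{Dependence on $y$.} If $y^j\to y$, the corresponding $\theta^j$ are equi-Lipschitz, and every locally uniform limit solves \eqref{eq:theta}. Continuity follows from uniqueness. For \eqref{eq:Ylip}, choose $M>0$ such that, on the closed unit ball,
$$|H(a,b)F(a)-H(\tilde a,\tilde b)F(\tilde a)|\leq M|a-\tilde a|+M|\tilde a|\,|b-\tilde b|.$$
Take $\rho$ with $\beta(\rho,0)\leq e^{-4ML}$. Let now $\delta=Y(\cdot\,;y)-Y(\cdot\,;\tilde y)$ and $\nu=\sup_{z\geq0}e^{-4Mz}|\delta(z)|$, which is finite. Then $|\delta'(z)|\leq2M\nu e^{4Mz}$, whence $\nu\leq|y-\tilde y|+\nu/2$.
\end{Proof}

By uniqueness, $Y(z+s;y)=Y(z;Y(s;y))$ for all $z,s\geq0$.

\section{Control policies}\label{sec:policies}
We start by describing all compensated solutions for one pipe. This leads to the predictor policy and to the static policy. The last subsection treats several pipes.

\subsection{Predictor policy}
Let $N=1$. Suppose that the plant will be at $y$ when the present input arrives. If the solution is compensated, Proposition \ref{prop:adv} determines all future inputs, hence the speed at which the present content is delivered. We can then check whether the plant does arrive at $y$.

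\begin{definition}\label{def:pred}
Given a state $S=(X,u)$ and $y\in\R^n$, set $G(S,y)=p(L)$, where
\begin{equation}\label{eq:G}
p'(z)=H\big(p(z),Y(z;y)\big)\,f\big(p(z),u(L-z)\big),\qquad p(0)=X.
\end{equation}
The set of \textbf{exact predictors} of $S$ is $\PP(S)=\{y\in\R^n:\ G(S,y)=y\}$.
\end{definition}

\begin{theorem}\label{thm:exact}
Let $N=1$ and let $S$ be any state, with $r=\|S\|$.
\begin{itemize}
\item[(i)] The set $\PP(S)$ is nonempty, compact and contained in $\{|y|\leq\alpha(r)\}$.
\item[(ii)] A solution starting from $S$ is compensated if and only if
\begin{equation}\label{eq:plan}
q(z)=\kappa(Y(z;y)),\qquad z\geq0,
\end{equation}
for some $y\in\PP(S)$. For such a solution $y=X(t^*)$, and
$$Y(z(t);y)=X(\tau^{-1}(t))\in\PP(S(t))\qquad\text{for all }t\geq0.$$
\item[(iii)] Set $b(t)=\beta\big(\alpha(r),\max\{t-D,0\}\big)$. Every compensated solution satisfies $|X(t)|\leq b(t)$ and $\|u(t)\|_\infty\leq\max\{r,\gamma(b(0))\}$. For $t\geq D$ it also satisfies $\|u(t)\|_\infty\leq\gamma(b(t))$.
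\end{itemize}
\end{theorem}
\begin{Proof}
(i) For any $y$, consider the solution generated by \eqref{eq:plan}. On $[0,L]$, equation \eqref{eq:volume} coincides with \eqref{eq:G}, so $G(S,y)=\xi(L)=X(t^*)$. Up to time $t^*\leq D$ the plant receives only the initial content. Thus \eqref{eq:alpha} gives $|G(S,y)|\leq\alpha(r)$ for every $y$. By Proposition \ref{prop:adv} and Gronwall's lemma, $G(S,\cdot)$ is continuous. We conclude by Brouwer's theorem.

(ii) Let $y\in\PP(S)$ and let $q$ be given by \eqref{eq:plan}. Both $\xi(\cdot+L)$ and $Y(\cdot\,;y)$ solve
$$\eta'(z)=h\big(\eta(z),q(z+L)\big)\,f\big(\eta(z),q(z)\big),\qquad\eta(0)=y.$$
They therefore coincide, so $q(z)=\kappa(\xi(z+L))$ and the solution is compensated.

Conversely, for a compensated solution $\xi(\cdot+L)$ solves \eqref{eq:adv}. By Proposition \ref{prop:adv} it equals $Y(\cdot\,;y)$ with $y=\xi(L)$. Hence \eqref{eq:plan} holds, and $G(S,y)=\xi(L)=y$. The last assertion follows by restarting the solution at time $t$. The restarted solution is compensated, and its first arrival occurs at time $\tau^{-1}(t)$.

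(iii) We have $|X(t)|\leq\alpha(r)$ for $t\leq t^*$, and $X(t)=\Phi_{t-t^*}y$ afterwards. This gives the bound on $X$. The content at time $t$ consists of values $\kappa(X(s))$ with $s\geq t$ and, only if $t<t^*$, of values of the initial content.
\end{Proof}

This solves Problem \ref{pb:exact} for one pipe, since $\PP(S)$ depends only on the present state.

\begin{remark}
If $v$ does not depend on $U$, then $G$ does not depend on $y$, and we recover the predictors of \cite{DBOK17,K10}. For a linear plant, Theorem \ref{thm:exact} says that any stabilizing gain $K$ produces exactly $\dot X=(A+BK)X$ for $t\geq t^*$, whatever the size of the data.
\end{remark}

Since $\PP(S)$ may have several points, a feedback needs a selection rule.

\begin{definition}
Let $0=s_0<s_1<\dots$ be any sampling times tending to infinity. At time $s_k$ the \textbf{predictor policy} chooses $y_k\in\PP(S(s_k))$, with $V(y_k)\leq V(P(s_k^-))$ if $k\geq1$. On $[s_k,s_{k+1})$ it applies
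$$U(t)=\kappa(P(t)),\qquad P(t)=Y\big(z(t)-z(s_k);y_k\big).$$
\end{definition}

By Theorem \ref{thm:exact}(ii), $P(t)\in\PP(S(t))$ for all $t$, and $P(s_k^-)\in\PP(S(s_k))$. Hence an admissible choice always exists. Keeping $y_k=P(s_k^-)$ gives a compensated solution. Minimizing $V$ over $\PP(S(s_k))$ is also admissible, and requires no memory of earlier choices.

\begin{theorem}\label{thm:sampled}
The predictor policy is globally stabilizing, with bounds independent of the sampling times and of the choices made.
\end{theorem}
\begin{Proof}
Let $\|S(0)\|\leq r$. The function $V(P(t))$ is nonincreasing and $|P(0)|\leq\alpha(r)$. Thus $|P(t)|\leq R(r)$, where $R(r)\to0$ as $r\to0$. Between sampling times,
$$\dot P=v(X,U)\,H\big(P,Y(L;P)\big)\,F(P),$$
and the scalar factor is bounded from below by a positive constant depending only on $r$. Hence $V(P)$ decreases at a definite rate outside any neighborhood of the origin, and $P(t)\to0$ uniformly. For $t\geq D$ the content consists of values taken by $U$ on $[t-D,t]$. It follows that $\|u(t)\|_\infty\leq\max\{r,\gamma(R(r))\}$ for all $t$, and that $\|u(t)\|_\infty\to0$ uniformly.

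Since $P(t)\in\PP(S(t))$, the plant can be driven from $X(t)$ to $P(t)$ in time at most $D$, by an input bounded by $\|u(t)\|_\infty$. Gronwall's lemma, applied backward in time near the origin, gives $\varepsilon,C>0$ such that
$$|X(t)|\leq C\big(|P(t)|+\|u(t)\|_\infty\big)\qquad\text{whenever }|P(t)|+\|u(t)\|_\infty\leq\varepsilon.$$
This condition holds for all $t$ if $r$ is small, and after a time $T(r)$ in general. On $[0,T(r)]$, forward completeness bounds $X$ in terms of $r$. Properties (a) and (b) follow.
\end{Proof}

\subsection{Static policy}
Near the origin neither sampling nor selection is needed.

\begin{theorem}\label{thm:static}
Let $N=1$. There are $r_0,C>0$ such that, for $\|S\|\leq r_0$, the set $\PP(S)$ is a single point $\pi(S)$, and
$$|\pi(S)-\pi(\tilde S)|\leq C\big(|X-\tilde X|+\|u-\tilde u\|_{L^1}\big)\qquad\text{for }\|S\|,\|\tilde S\|\leq r_0.$$
For small initial states, system \eqref{eq:system} with the feedback $U(t)=\kappa\big(\pi(S(t))\big)$ has a unique solution. This solution is compensated and satisfies the estimates of Theorem \ref{thm:exact}(iii).
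\end{theorem}
\begin{Proof}
Let $\|S\|,\|\tilde S\|\leq r_0\leq1$ and $|y|,|\tilde y|\leq\rho$. In \eqref{eq:G} we have $|p|\leq\alpha(r_0)$, so the factor $f$ is bounded by a multiple of $\alpha(r_0)+r_0$. By \eqref{eq:Ylip} and Gronwall's lemma,
$$|G(S,y)-G(\tilde S,\tilde y)|\leq C_1\big(|X-\tilde X|+\|u-\tilde u\|_{L^1}\big)+C_1(\alpha(r_0)+r_0)|y-\tilde y|,$$
with $C_1$ independent of $r_0$. Choose $r_0$ so that $\alpha(r_0)\leq\rho$ and $C_1(\alpha(r_0)+r_0)\leq1/2$. All fixed points lie in $\{|y|\leq\rho\}$, so the fixed point is unique and Lipschitz.

For small initial states, the compensated solution stays in $\{\|S\|\leq r_0/2\}$ by Theorem \ref{thm:exact}(iii). By (ii) it solves the closed loop. Write any other closed-loop solution in the volume variable as $(\tilde\xi,\tilde q)$, and set
$$\Delta(z)=|\xi(z)-\tilde\xi(z)|+\int_0^z|q-\tilde q|\,ds.$$
The Lipschitz bound gives $|q-\tilde q|\leq C_2\Delta$. Then \eqref{eq:volume} gives $\Delta(z)\leq C_3\int_0^z\Delta\,ds$, so $\Delta=0$.
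\end{Proof}

The proof also shows that $\pi(S)$ is the limit of the iteration $y\mapsto G(S,y)$, started from $y=0$.

\subsection{Intermittent policy}
Now let $N$ be arbitrary. Denote by $E(a)$ the state reached by the plant from $a$ at time $D$ with $w=0$, so that $|E(a)|\leq\alpha(|a|)$. Choose a continuous function $\Theta:(0,\infty)\to[1,\infty)$ with
$$\beta(\alpha(r),\Theta(r))\leq r/2,$$
and set $\Theta(0)=1$. Such a function is obtained from locally constant choices by a partition of unity, since $\beta$ is nonincreasing in time.

\begin{definition}
The \textbf{intermittent policy} applies $U=0$ up to time $s_0=D$. At time $s_k$ it measures $a_k=X(s_k)$ and sets $s_{k+1}=s_k+D+\Theta(|a_k|)$. On $[s_k,s_{k+1})$ it applies the input of Proposition \ref{prop:inv}, shifted by $s_k$, for the data $X_0=a_k$, $T=s_{k+1}-s_k$, $\psi=0$ and
$$\omega(t)=0\ \text{ for }t<D,\qquad\omega(t)=\kappa\big(\Phi_{t-D}E(a_k)\big)\ \text{ for }D\leq t\leq T.$$
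\end{definition}

\begin{theorem}\label{thm:inter}
The intermittent policy is globally stabilizing. The input of each cycle, extended by zero, depends continuously in $L^1_{\rm loc}$ on the measurement $a_k$. If $f$ and $\kappa$ are linear, $\Theta$ can be taken constant and the closed loop is globally exponentially stable.
\end{theorem}
\begin{Proof}
Let $\|S(0)\|\leq r$. On $[0,D]$ we have $|X|\leq\alpha(r)$ and $\|u\|_\infty\leq r$, and at time $s_0$ the pipes are empty. If they are empty at $s_k$, then by Proposition \ref{prop:inv} the plant receives exactly $\omega$, and they are empty again at $s_{k+1}$. Hence
$$a_{k+1}=\Phi_{\Theta(|a_k|)}E(a_k),\qquad|a_{k+1}|\leq|a_k|/2.$$
On $[s_k,s_{k+1}]$ we have $|X|\leq b_k$ and $\|u\|_\infty\leq\gamma(b_k)$, where $b_k=\beta(\alpha(|a_k|),0)$. This gives property (a). For each $\varepsilon>0$, the number and the lengths of the cycles with $|a_k|\geq\varepsilon$ are bounded in terms of $r$ and $\varepsilon$. This gives (b).

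By the uniqueness in Proposition \ref{prop:inv}, extending $\omega$ by zero extends $U$ by zero. We can thus compare nearby values of $a_k\neq0$ on a common interval, where that proposition gives continuity. Continuity at $a_k=0$ follows from $\|U\|_\infty\leq\gamma(b_k)$. In the linear case $\alpha$, $\gamma$ and $\beta(\cdot,t)$ can be taken linear. Then $\Theta$ can be taken constant, and $b_k$ decays geometrically.
\end{Proof}

For one pipe, a single pause is enough to reach exact compensation in a continuous way.

\begin{proposition}\label{prop:late}
Let $N=1$. There is a causal input, vanishing on $[0,D]$ and depending continuously in $L^1_{\rm loc}$ on $X(D)$, for which $w(t)=\kappa(X(t))$ for all $t\geq2D$.
\end{proposition}
\begin{Proof}
The pipe is empty at time $D$. Set $y=E(X(D))$. On $[D,2D]$, apply Proposition \ref{prop:inv} with $T=D$, $\omega=0$ and $\psi(x)=\kappa(Y(L-x;y))$. The state at time $2D$ is then $(y,\psi)$. Count the volume from that time, and take $q(z)=\kappa(Y(z+L;y))$. This formula holds for all $z\geq-L$, so \eqref{eq:volume} is solved by $\xi=Y(\cdot\,;y)$, and $w=\kappa(X)$. Continuity follows from Propositions \ref{prop:inv} and \ref{prop:adv}.
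\end{Proof}

Compensated solutions also exist for several pipes. Since the loops now close at different times, we must exclude blow-up between these times.

\begin{proposition}\label{prop:multi}
Assume that, for every $I\subset\{1,\dots,N\}$, the plant with $w_i=\kappa_i(X)$ for $i\in I$ is forward complete with respect to the remaining inputs. Then a compensated solution starts from every state.
\end{proposition}
\begin{Proof}
Let $z=(z_1,\dots,z_N)$ be Lipschitz, with $z_i(0)=0$ and $\dot z_i\geq\vmin$. Let $X^z$ be the plant trajectory with $w_i(t)=u_i(0,L_i-z_i(t))$ while $z_i(t)<L_i$, and $w_i=\kappa_i(X^z)$ afterwards. There are at most $N$ switches, all occurring by time $D$. Boundedness of reachable sets and \eqref{eq:beta} give $|X^z|\leq R$, with $R$ independent of $z$. Define
$$U_i^z(t)=\kappa_i\Big(X^z\big(z_i^{-1}(z_i(t)+L_i)\big)\Big),\qquad\hat z_i(t)=\int_0^tv_i(X^z,U^z)\,ds.$$
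Let $\vmax$ bound the speeds on $\{|X|\leq R,\ |U|\leq\gamma(R)\}$. The functions $z$ with $z(0)=0$ and slopes in $[\vmin,\vmax]$ form a convex set, compact for locally uniform convergence, and $z\mapsto\hat z$ maps it into itself.

If $z^j\to z$ in this set, the switching times converge, and the signals read from the initial content converge in $L^1$ by Lemma \ref{lem:comp}. By Gronwall's lemma $X^{z^j}\to X^z$ locally uniformly, so the map is continuous. The Schauder--Tychonoff theorem gives a fixed point. Its input $U^z$ is bounded and Lipschitz, and \eqref{eq:char} shows that $w_i=\kappa_i(X^z)$ after $t_i^*$.
\end{Proof}

\section{Test cases}\label{sec:tests}
In this section $N=n=1$, the speed depends only on $U$, and the pipe is initially empty.

\subsection{Test I: No continuous predictor}
The static policy cannot be made global, even for linear plants.

\begin{theorem}\label{thm:nocont}
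Let $v=v(U)$ be any nonconstant speed satisfying Hypothesis \ref{hyp:plant}. There are a scalar linear plant and a linear stabilizer $\kappa$ for which $X_0\mapsto\PP(X_0,0)$ is multivalued and has no continuous selection on $(0,\infty)$. For this plant, no family of compensated solutions starting from $(X_0,0)$, $X_0>0$, has inputs depending continuously on $X_0$ in $L^1(0,D)$.
\end{theorem}
\begin{Proof}
Choose $\bar U$ with $v(\bar U)\neq v(0)$. For $a\in\R$ to be fixed later, set
$$f(X,w)=aX-(a+1)\frac{\bar U\cdot w}{|\bar U|^2},\qquad\kappa(X)=X\bar U.$$
Then $F(X)=-X$, so $Y(z;y)$ does not depend on $a$. Neither does the transit time
$$d(y)=\int_0^Lh\big(\kappa(Y(z;y))\big)\,dz\in(0,D].$$
By \eqref{eq:G}, $G((X_0,0),y)=X_0e^{a\,d(y)}$. For $X_0>0$, the exact predictors are therefore the numbers $y=e^s$ with
$$\chi(s)=\log X_0,\qquad\text{where }\chi(s)=s-a\,d(e^s).$$

We claim that $d$ is not constant on $(0,\infty)$. Set $\varphi(z)=h(\kappa(Y(z;1)))$, so that $d(Y(z;1))=\int_z^{z+L}\varphi\,ds$. If $d$ were constant, $\varphi$ would be $L$-periodic. This is impossible, because $\varphi(0)=h(\bar U)$ while $\varphi(z)\to h(0)$.

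Thus $d(e^{s_1})\neq d(e^{s_2})$ for some $s_1,s_2$, and we take
$$a=\frac{s_1-s_2}{d(e^{s_1})-d(e^{s_2})}.$$
Then $\chi(s_1)=\chi(s_2)$, so $\PP$ is multivalued. A continuous selection would give a continuous $\lambda:\R\to\R$ with $\chi(\lambda(\sigma))=\sigma$. Since $|\lambda(\sigma)-\sigma|\leq|a|D$, the map $\lambda$ would be onto. Then $\chi$ would be injective, a contradiction.

Finally, consider a family of compensated solutions with inputs continuous in $L^1(0,D)$. By Theorem \ref{thm:exact}(iii) these inputs are bounded, locally uniformly in $X_0$. Hence $z(\cdot)$ and $t^*$ depend continuously on $X_0$. Then $X(t^*)=X_0e^{at^*}$ is a continuous selection of $\PP$, which we have just excluded.
\end{Proof}

\subsection{Test II: Speed without a lower bound}
Write $s^+=\max\{s,0\}$, and take
$$L=1,\qquad f(X,w)=X+w,\qquad\kappa(X)=-2X,\qquad h(U)=1+4\Big(\log\frac{|U|}{2}\Big)^+,$$
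with $h(0)=1$. The speed $v=1/h$ is positive and Lipschitz. All the hypotheses hold except the existence of $\vmin$.

\begin{proposition}\label{prop:slow}
For this system, no compensated solution starts from $(X_0,0)$ if $X_0>1$.
\end{proposition}
\begin{Proof}
Suppose that one does. Its input is bounded, so the speed is bounded from below along it. Thus $t^*$ is finite and the derivation of \eqref{eq:adv} applies. We have $Y(0)=X_0e^{t^*}$, and $\ell=\log Y$ satisfies
$$\ell'(z)=-1-4\ell(z+1)^+,\qquad t^*=\int_0^1\big(1+4\ell(z)^+\big)\,dz.$$
Set $s=\ell(0)$, so that $s=\log X_0+t^*>t^*$. Set also $\mu=\ell(1)^+$ and $c=1+4\mu$. The function $\ell$ is decreasing, so $|\ell'|\leq c$ on $[0,1]$. It follows that $0<s-\mu\leq c$, and that $\ell(z)^+\geq\max\{\mu,s-cz\}$ on $[0,1]$. Integrating, we get
$$t^*\geq c+\frac{2(s-\mu)^2}{c}.$$
Hence $t^*\geq4\mu$ and $t^*\geq2(s-\mu)$. These inequalities give $s\leq3t^*/4$, which contradicts $s>t^*$.
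\end{Proof}

\section{Conclusions}\label{sec:conclusions}
We have shown that a bounded hydraulic delay can be compensated exactly, from any state, for every forward complete plant with a locally Lipschitz stabilizer. The dependence of the prediction horizon on future inputs reduces to a fixed point equation in $\R^n$, which is always solvable. The real obstruction is to continuity, and it occurs for every nonconstant speed $v(U)$. It disappears near the origin, or if compensation starts after a pause. Global stabilization is possible through any number of coupled pipes.

Both global policies use sampling times. We do not know whether a continuous static feedback, which in general cannot be exact, can always achieve global stability. Robustness to errors in the speed law also remains to be studied.

\section*{Appendix}
\begin{lemma}\label{lem:ode}
Let $\Gamma$ be locally Lipschitz, and let $c_0,\dots,c_N$ be piecewise Lipschitz functions of one variable. Consider the system
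$$(\dot X,\dot z)=\Gamma\big(X,c_0(t),c_1(z_1),\dots,c_N(z_N)\big),$$
and assume that the components of $\Gamma$ giving $\dot z_1,\dots,\dot z_N$ are at least $\vmin$. Then every Cauchy problem has a unique absolutely continuous solution, forward and backward in time. It can be continued as long as it stays bounded and the arguments of the $c_i$ stay in their domains.
\end{lemma}
\begin{Proof}
Along any solution each $z_i$ is strictly increasing. Just after the initial time, $t$ and each $z_i$ therefore lie in Lipschitz pieces of $c_0$ and $c_i$ that are determined by the initial datum. Replace each function by a Lipschitz extension of that piece. The Cauchy--Lipschitz theorem gives existence and uniqueness until the next breakpoint is reached. A bounded solution meets finitely many breakpoints in bounded time. The backward case is symmetric.
\end{Proof}

\begin{lemma}\label{lem:comp}
Let $\zeta^j,\zeta:\R\to\R$ have slopes in $[c,1/c]$ for some $c>0$, with $\zeta^j\to\zeta$ locally uniformly. If $g^j\to g$ in $L^1(\R)$, then $g^j\circ\zeta^j\to g\circ\zeta$ in $L^1_{\rm loc}$. The same holds with $\zeta^j,\zeta$ replaced by their inverses.
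\end{lemma}
\begin{Proof}
Let $\tilde g$ be continuous with compact support, and let $I$ be a bounded interval. A change of variable gives
$$\|g^j\circ\zeta^j-g\circ\zeta\|_{L^1(I)}\leq\frac{\|g^j-g\|_{L^1}+2\|g-\tilde g\|_{L^1}}{c}+\|\tilde g\circ\zeta^j-\tilde g\circ\zeta\|_{L^1(I)}.$$
Let $j\to\infty$, and then let $\tilde g\to g$ in $L^1$. The inverses satisfy the same assumptions as $\zeta^j,\zeta$.
\end{Proof}

\end{document}
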